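\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\hs}{\hat s}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Polarized deep inelastic scattering at low $x$\\[4pt]
in ${\cal N}=4$ SYM theory at any 't Hooft coupling}

\bigskip
{\bf Abstract}
\end{center}

We calculate the low-$x$ structure functions $g_1$ and $F_3$ of a spin-$1/2$ target in planar ${\cal N}=4$ SYM theory at arbitrary 't Hooft coupling $\lambda$, within conformal Regge theory. The Reggeized gauge field is a superpartner of the Pomeron, and superconformal symmetry fixes its trajectory, vertices and normalization. The forward amplitude has a simple pole in the spin, which gives $g_1\propto(q/x)^{j_A}$ without logarithms. At strong coupling $j_A=1-3/(2\sqrt\lambda)+\cdots$, which we obtain through order $\lambda^{-5/2}$. This corrects the intercept $1-1/(2\sqrt\lambda)$ used in the holographic literature. At weak coupling $j_A\simeq\sqrt{\lambda/2\pi^2}$. The flavor singlet contributes with the same intercept, and $g_1$ is non-zero without spontaneous breaking of the $R$-symmetry. In the diffusion regime we find a closed formula with no normalization constant beyond that of the unpolarized structure functions.

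\tableofcontents

\section{Introduction}

The purpose of this paper is to determine the helicity dependence of deep inelastic scattering (DIS) at small values of the Bjorken parameter $x$ in planar ${\cal N}=4$ SYM theory, for all $\lambda=g_{YM}^2N$. The photon, of virtuality $q^2>0$, couples to the $R$-current with generator $T^3={\rm diag}(\frac12,-\frac12,0,0)$. The target is a dilatino of twist $\tau$.

Let $W_{\epsilon\sigma}$ be the component of the hadronic tensor for a transverse photon of helicity $\epsilon=\pm1$ and a target of helicity $\sigma/2=\pm1/2$, in the center-of-mass frame. We define the structure functions by
\begin{equation}
W_{\epsilon\sigma}=F_1+\epsilon\Big(\sigma g_1+\frac12F_3\Big)+\cdots .
\label{W}
\end{equation}
The dots stand for a term proportional to $\sigma$ alone, and for a contribution of $g_2$ that is suppressed by $x^2$.

Holographic DIS was formulated by Polchinski and Strassler \cite{PS}. At exponentially small $x$ the symmetric structure functions are governed by the Pomeron of Brower, Polchinski, Strassler and Tan \cite{BPST}, which was fitted to HERA data in \cite{BDST}. For the antisymmetric ones, Hatta, Ueda and Xiao \cite{HUX} proposed the exchange of a Reggeized gauge field. Kovensky, Michalski and Schvellinger developed this proposal \cite{KMS1,KMS}. In the conformal model, their main result for a spin-$1/2$ hadron is
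\begin{equation}
g_1={\cal C}\,\frac{e^{(1-\rho/4)\zeta}}{\sqrt{\rho\zeta}}\,e^{-u^2/\rho\zeta},
\qquad \rho=\frac2{\sqrt\lambda},\quad u=\log\frac q{q'},\quad e^\zeta=\frac{q}{\sqrt\lambda\,q'x},
\label{old}
\end{equation}
where $q'$ is a hadronic scale and ${\cal C}$ is fitted. This formula is of leading order in $1/\sqrt\lambda$, and it assumes a spontaneously broken $R$-symmetry. Its hard-wall version has since been used for larger fits and for Electron-Ion Collider projections \cite{JS,BJSS}. To our knowledge it has not been extended to finite coupling.

We derive the exchange from symmetry. Let $j_P(\delta)$ be the Pomeron trajectory as a function of $\delta=\Delta-2$, where $\Delta$ is the conformal dimension. Our main result is equation (\ref{main}), which expresses $g_1$ and $F_3$ at any $\lambda$ through $j_P$ and the Pomeron residue. It implies
\begin{equation}
g_1,\ F_3\ \propto\ \Big(\frac qx\Big)^{j_A},\qquad j_A=j_P(1)-1 ,
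\label{intro}
\end{equation}
as $x\to0$. At strong coupling $j_A\simeq1-3\rho/4$, so equation (\ref{old}) needs a correction already at leading order. Its replacement is equation (\ref{new}).

Several ingredients are known. The polarized twist-two anomalous dimensions are the universal one with a shifted argument \cite{KL}. Superconformal symmetry relates the OPE coefficients within a multiplet \cite{DO,CDGP}. It also produces shifted copies of each Regge trajectory \cite{LRZ,BCTT}. Light-ray operators, and supersymmetry relations among them, have been used in conformal collider physics \cite{HM,BHKSZ}. What we add are the vertices and the residue of the odd-spin exchange, the resulting structure functions, and the pole that gives (\ref{intro}).

We assume the standard postulates of conformal Regge theory, stated in section 2.2, and we keep a single Pomeron supermultiplet. As in the conformal model of \cite{KMS}, the kernel is that of the conformal theory, and the hadronic scale enters only through the target wave-function. We do not treat the hard-wall kernel, and we make no fit to data.

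Section 2 describes the external states and the Pomeron exchange. In section 3 we derive the gauge field exchange and test it in three ways. Section 4 deals with the limit $x\to0$ and with the diffusion regime. In section 5 we compare with earlier results.

\section{DIS at low $x$: the Pomeron contribution}

\subsection{External states}

The photon and the dilatino belong to half-BPS multiplets. We use Metsaev's light-cone realization of these multiplets \cite{Metsaev}. It is a representation of $psu(2,2|4)$, so it applies at any $\lambda$.

Consider the multiplet whose primary has dimension $k+2$. A state is a function of $p^+$ and of a point $(z,{\bf y})$ of the hyperbolic space $H_3$. It takes values in the $SU(4)$ representation $[0,k,0]$, with traceless generators $L^A{}_B$, times the Fock space of the fermionic oscillators
\[
\{\theta^A,\bar\theta_B\}=\{\eta^A,\bar\eta_B\}=\delta^A_B,\qquad A,B=1,\dots,4 .
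\]
We introduce the $4\times4$ matrices
\begin{equation}
\Theta^A{}_B=\theta^A\bar\theta_B-\tfrac12\delta^A_B,\qquad
H^A{}_B=\eta^A\bar\eta_B-\tfrac12\delta^A_B .
\end{equation}
The $R$-symmetry generator is the traceless part of $L+H+\Theta$. The helicity is $\frac12\tr(H-\Theta)$. With this choice of orientation, which affects only the sign of $F_3$, gauginos in the ${\bf 4}$ have positive helicity.

The generators $P^+$, $J^{+i}$ and $K^+$ act by multiplication with $p^+$, $p^+y^i$ and $p^+(z^2+{\bf y}^2)$, up to constants. The supercharge $Q^+$ is proportional to $\theta$, and the special supercharge $S^+$ is a combination of $z\eta$ and ${\bf y}\theta$. The pair $(S^+,Q^+)$ is a Weyl spinor of the isometry group $SO(3,1)$ of $H_3$. Hence $(\eta,\theta)$ is a doublet under the rotations that fix a point. At zero transverse momentum
\begin{align}
&Q^{+A}=\sqrt{p^+}\,\theta^A,\qquad Q^{-A}=\frac{G^A}{\sqrt{p^+}},\nonumber\\
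&G^A=\eta^A\Big(\partial_z-\frac{\tr H+\frac12}{z}\Big)+\frac2z\,L^A{}_B\,\eta^B,
\label{G}\\
&\{G^A,\bar G_B\}=\delta^A_B\,M^2,\qquad M^2=p^+p^-=-\partial_z^2+\frac{\nu^2-\frac14}{z^2}.\nonumber
\end{align}
Here $\bar G$ is the adjoint of $G$, and $\nu$ is the order of the Bessel function in the radial wave-function.

The photon has $k=0$ and $\nu=1$. Its state of helicity $+1$ is $\sum_A(T^3)_{AA}\,\theta^A\bar\eta_A$, acting on the state with all $\eta$ modes filled and all $\theta$ modes empty. For helicity $-1$ the roles of $\theta$ and $\eta$ are exchanged. Therefore
\begin{equation}
\langle H\rangle=-\langle\Theta\rangle=\epsilon\Big(\frac14-E\Big),\qquad
E\equiv d_{33C}T^C=\tfrac14\,{\rm diag}(1,1,-1,-1).
\label{photon}
\end{equation}
The radial density of the photon is $P_A(z)=q^2zK_1^2(qz)$.

The dilatino lies in the representation $[1,k,0]$ and has $\tau=k+3$. Its state with $\sigma=+1$ has a single $\eta$ quantum and $\nu=\tau-2$. The state with $\sigma=-1$ has a single $\theta$ quantum, the same $SU(4)$ wave-function, and $\nu=\tau-1$. These are the two Bessel components of the dilatino in \cite{PS,KMS}. We call the corresponding radial densities $P_\pm(z')$ and normalize them to one. For $\sigma=+1$,
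\begin{equation}
\tr\langle EH\rangle={\cal Q}_S,\quad \tr\langle H\rangle=-1,\quad
\tr\langle E\Theta\rangle=0,\quad \tr\langle\Theta\rangle=-2,\quad
\tr\langle EL\rangle={\cal Q}_L ,
\label{target}
\end{equation}
and for $\sigma=-1$ one exchanges $H$ and $\Theta$. These equations define ${\cal Q}_S$ and ${\cal Q}_L$, whose sum is the charge ${\cal Q}$ under the generator $E$. The highest-weight state has ${\cal Q}_S=1/4$ and ${\cal Q}_L=k/2$.

\subsection{Impact parameter representation}

We use two statements of conformal Regge theory \cite{Cornalba,CCP,CGP,KSD}. The labels 1 and 2 refer to the photon and the target, which have large $p_1^+$ and $p_2^-$, respectively. We write $s=p_1^+p_2^-\simeq q^2/x$.

First, up to a constant, the forward amplitude at large $s$ is
\begin{equation}
\int dz\,dz'\,P_A(z)P_\sigma(z')\,\langle{\cal F}\rangle,\qquad
{\cal F}=s\int d^2{\bf b}\;\chi .
\label{impact}
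\end{equation}
The phase shift $\chi$ is a matrix in the polarizations. It is the same for timelike and spacelike external momenta. We shall use the variables
\begin{equation}
\hs=zz's,\qquad u=\log\frac{z'}z,\qquad
\cosh\xi=\frac{z^2+z'^2+{\bf b}^2}{2zz'} ,
\end{equation}
where $\xi$ is the geodesic distance in $H_3$.

Second, $\chi$ is a sum over Regge trajectories with factorized residues. Let $X$ be a symmetric traceless primary of spin $j$ and dimension $2+\kappa$. The light-ray operator $\mathbb X({\bf x})=\int dx^-X^{+\cdots+}$, placed at $x^+=0$, commutes with $P^+$, $J^{+i}$ and $K^+$. It therefore acts on one-particle states as a matrix-valued function on $H_3$, of the form
\begin{equation}
\mathbb X({\bf x})\propto(zp^+)^{j-1}\,{\cal V}\,\Pi_{1+\kappa},\qquad
\Pi_a=\Big(\frac{z}{z^2+({\bf y}-{\bf x})^2}\Big)^a .
\label{lightray}
\end{equation}
The vertex ${\cal V}$ is a covariant differential operator. The trajectory of $X$ contributes
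\begin{equation}
\chi_X=\int_{-i\infty}^{i\infty}\frac{d\kappa}{2\pi i}\,\beta_X\,\hs^{\,j-1}\,{\cal V}_1{\cal V}_2\,\Omega_\kappa(\xi),
\qquad \Omega_\kappa=-\frac{\kappa\sinh\kappa\xi}{2\pi\sinh\xi},
\label{regge}
\end{equation}
where the residue $\beta_X(\kappa)$ is meromorphic and the vertices are continued analytically in the spin. As usual we drop lower trajectories, together with the branch points that connect them to the leading one.

Since $d^2{\bf b}=2\pi zz'\sinh\xi\,d\xi$, we have
\begin{equation}
s\int_{\xi<\xi_*}d^2{\bf b}\;\Omega_\kappa=\hs\,(\cosh\kappa u-\cosh\kappa\xi_*).
\label{bint}
\end{equation}
For imaginary $\kappa$ the last term oscillates, and it drops out of the $\kappa$ integral as $\xi_*\to\infty$. This remains true if the residue has a simple pole at $\kappa=0$, provided that each term is taken as a principal value. Indeed, for a function $f$ regular at zero,
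\[
{\rm PV}\!\int\frac{d\kappa}{\kappa}\,f(\kappa)\cosh\kappa\xi_*
=\int d\kappa\,\frac{f(\kappa)-f(-\kappa)}{2\kappa}\,\cosh\kappa\xi_* ,
\]
which tends to zero by the Riemann--Lebesgue lemma.

\subsection{Symmetric structure function}

The unprotected operators in the product of two stress-tensor multiplets form long multiplets. Their superconformal primaries ${\cal O}$ are $SU(4)$ singlets of even spin \cite{ES,DO}. The Pomeron is the trajectory of the highest-spin component ${\cal P}=Q^4\bar Q^4{\cal O}$ of the leading family, with spin $j_P$ and dimension $2+\delta$. The function $j_P(\delta)$ is even and obeys $j_P(2)=2$. We define
\begin{equation}
\gamma=\delta-j_P,\qquad m=\delta+j_P ,
\end{equation}
so that $\gamma$ is the anomalous dimension of the multiplet.

The vertex of ${\cal P}$ is the identity matrix. To see this, note that $Q^+$ maps ${\cal P}^{+\cdots+}$ to a total $x^-$ derivative, because no primary in the multiplet has a higher spin. At the origin $S^+$ annihilates ${\cal P}^{+\cdots+}$, because it would lower the twist below its minimum in the multiplet. Elsewhere on the null plane $S^+$ acts as a multiple of ${\bf x}\,Q^+$. The same holds for the conjugate charges. The light-ray operator $\mathbb P$ thus commutes with all the oscillators. Being a singlet, it is also constant on $[0,k,0]$.

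Equations (\ref{regge}) and (\ref{bint}) then give
\begin{equation}
\chi_P=\int\frac{d\delta}{2\pi i}\,\beta(\delta)\,\hs^{\,j_P-1}\Omega_\delta,\qquad
{\cal F}_P=\int\frac{d\delta}{2\pi i}\,\beta(\delta)\,\hs^{\,j_P}e^{-\delta u},
\label{FP}
\end{equation}
with $\beta$ even. Let $B(\delta)$ be the absorptive part of $\beta$, with the constant in (\ref{impact}) included. Then
\begin{equation}
F_1=\int dz\,dz'\,P_A\,\frac{P_++P_-}{2}\,{\cal K}_P,\qquad
{\cal K}_P=\int\frac{d\delta}{2\pi i}\,B(\delta)\,\hs^{\,j_P}e^{-\delta u}.
\label{F1}
\end{equation}
The functions $j_P$ and $B$ are the only dynamical input in what follows.

\section{DIS at low $x$: the gauge field contribution}

\subsection{The exchanged operators}

The Pomeron does not distinguish the two photon helicities, so we need the next order in $1/\hs$. In the forward direction total derivatives drop out of the OPE. A component of a primary with boost weight $n$ contributes a term $\hs^{\,n}$ to ${\cal F}$. It must have zero helicity in order to contribute to (\ref{W}).

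The left and right Lorentz spins in the multiplet are at most $j_P/2$. A component of zero helicity and weight $j_P-1$ therefore belongs to a symmetric traceless primary of spin $j_P-1$. The left spin $(j_P-1)/2$ is reached only with three or five $Q$'s, and likewise for the right spin. The operators $Q^3\bar Q^5{\cal O}$ and $Q^5\bar Q^3{\cal O}$ lie in ${\bf 6}$, ${\bf 10}$ and $\overline{\bf 10}$, which do not occur in ${\bf 15}\otimes{\bf 15}$. We are left with
\begin{equation}
\begin{aligned}
V&=Q^3\bar Q^3{\cal O}:&\quad j&=j_P(\delta)-1,&\quad \Delta&=\delta+1,\\
V'&=Q^5\bar Q^5{\cal O}:&\quad j&=j_P(\delta)-1,&\quad \Delta&=\delta+3,
\end{aligned}
\label{VW}
\end{equation}
both in ${\bf 15}\oplus{\bf 1}$. The adjoint part of $V$ becomes the $R$-current at $\delta=2$, so this is the Reggeized gauge field. The trajectory of $V'$ is its shadow, obtained by $\delta\to-\delta$ and $\Delta\to4-\Delta$. From now on
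\begin{equation}
\kappa=\delta-1 .
\end{equation}

A component of weight $j_P-n$ with $n\geq2$ has a dimension that differs from $2+\delta$ by at most $n$. On its own contour it is therefore bounded by $\hs^{\,j_P(n)-n}$. This does not grow, because $\gamma\geq0$ for $\delta\geq2$, and we neglect such terms.

\subsection{Derivation of the vertices from the superconformal algebra}

The operator $V$ is obtained by acting on ${\cal P}$ with $S\bar S$. An inversion sends the light ray at ${\bf x}=0$ to infinity and turns $S^-$ into $Q^-$. Hence $\mathbb V(\infty)$ is contained in the double commutator of $Q^-$ and $\bar Q^-$ with
\begin{equation}
\mathbb P(\infty)\propto(p^+)^{j_P-1}z^m .
\end{equation}

Let $h(z)$ be any function. Then $[\bar G_B,h]=-\bar\eta_Bh'$. The three terms of $G^A$ in (\ref{G}) give
\begin{align*}
\{\eta^A\partial_z,\bar\eta_Bh'\}&=\eta^A\bar\eta_B\,h''+\delta^A_B\,h'\partial_z,\\
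-\{\eta^A(\tr H+\tfrac12)/z,\bar\eta_Bh'\}&=\big[\eta^A\bar\eta_B-\delta^A_B(\tr H+\tfrac12)\big]h'/z,\\
\{2L^A{}_C\,\eta^C/z,\bar\eta_Bh'\}&=2L^A{}_B\,h'/z .
\end{align*}
We add these and use $[M^2,h]=-2h'\partial_z-h''$. The result, and its companion from the Jacobi identity, are
\begin{equation}
\begin{aligned}
-\{G^A,[\bar G_B,h]\}&=({\cal D}h)^A{}_B-\tfrac12\delta^A_B[M^2,h],\\
\{\bar G_B,[G^A,h]\}&=({\cal D}h)^A{}_B+\tfrac12\delta^A_B[M^2,h],
\end{aligned}
\label{GG}
\end{equation}
where
\begin{equation}
{\cal D}h=H\Big(h''+\frac{h'}z\Big)+(2L-\tr H)\frac{h'}z .
\end{equation}
In particular,
\begin{equation}
{\cal D}z^m=m\,w\,z^{m-2},\qquad w=mH+2L-\tr H .
\label{w}
\end{equation}
The commutator with $M^2$ is the conformal descendant $[P^-,\mathbb P(\infty)]$. The remainder commutes with $K^+$, as the light-ray operator of a primary must. Thus
\begin{equation}
\mathbb V(\infty)\propto(zp^+)^{j_P-2}\,z^\delta\,w .
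\label{Vinf}
\end{equation}
Denoting traceless parts by a hat, the adjoint part of $w$ is $m\hat H+2L$. The singlet part is proportional to $\tr H$.

We now move the operator to finite ${\bf x}$ with an isometry of $H_3$. Since $(\eta,\theta)$ is a doublet, $H+\Theta$ is a scalar under rotations and $H-\Theta$ is the $z$ component of a vector. The $z$ direction is the one that points to ${\bf x}=\infty$. For general ${\bf x}$ it is replaced by the unit vector $\nabla\Pi_\delta/(\delta\,\Pi_\delta)$. The adjoint and singlet vertices are therefore
\begin{equation}
\hat{\cal V}=m\hat{\cal H}+2L\quad\text{and}\quad\tr{\cal H},\qquad
{\cal H}=\frac{H+\Theta}2+\frac{H-\Theta}{2\delta}\,z\partial_z+\cdots .
\label{vertex}
\end{equation}
The omitted terms contain transverse derivatives and change the helicity. On the two forward modes,
\begin{equation}
{\cal H}\,z^\delta=H\,z^\delta,\qquad
{\cal H}\,z^{2-\delta}=\frac{H+\kappa\Theta}{\delta}\,z^{2-\delta}.
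\label{modes}
\end{equation}

The operator $V'$ is obtained by acting on ${\cal P}$ with $Q\bar Q$. Its integral over the null plane follows by applying ${\cal D}$ to $\int d^2{\bf x}\,\mathbb P\propto z^{j_P-\delta}$. This is (\ref{Vinf}) with $\delta\to-\delta$, so $V'$ has the vertex (\ref{vertex}) evaluated at $-\delta$. Since $\Omega_\kappa$ is even in $\kappa$, the two trajectories merge into a single integral along ${\rm Re}\,\delta=1$:
\begin{equation}
\chi_V=\int\frac{d\delta}{2\pi i}\,\hs^{\,j_P-2}
\Big[\beta_{15}\tr\big(\hat{\cal V}_1\hat{\cal V}_2\big)+\beta_1\tr{\cal H}_1\,\tr{\cal H}_2\Big]\Omega_\kappa .
\label{chiV}
\end{equation}

\subsection{Derivation of the residues from the Ward identity}

The target moves in the opposite direction to the photon, so for it the roles of $Q^+$ and $Q^-$ are exchanged. The forward amplitude commutes with the total supercharge
\[
Q^{-A}=G_1^A/\sqrt{p_1^+}+\sqrt{p_2^-}\,\theta_2^A
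\]
and with its conjugate. Hence $[\theta_2,{\cal F}]=-[G_1,{\cal F}]/\sqrt s$, and similarly for $\bar\theta_2$. We use both relations, together with $\{\theta_2,\bar G_1\}=0$, to get
\begin{equation}
\{\theta_2^A,[\bar\theta_{2B},{\cal F}]\}=-\frac1s\,\{\bar G_{1B},[G_1^A,{\cal F}]\}.
\label{ward}
\end{equation}
The left side extracts the matrix $X$ from a term $\tr(X\Theta_2)$ in ${\cal F}$.

On the right side we may replace ${\cal F}$ by ${\cal F}_P$ at leading order. Each mode of ${\cal F}_P$ depends on $z$ as $z^m$. The commutator with $M^2$ in (\ref{GG}) vanishes between states of equal mass. Using (\ref{w}) and $sz^2=\hs\,e^{-u}$, we find that the part of ${\cal F}$ proportional to $\Theta_2$ is
\begin{equation}
-\int\frac{d\delta}{2\pi i}\,\beta\,\hs^{\,j_P-1}e^{-\kappa u}\,
m\Big[\tr(\hat w_1\hat\Theta_2)+\frac{m-4}4\tr H_1\,\tr\Theta_2\Big].
\label{lhs}
\end{equation}

The same term can be computed from (\ref{chiV}). The integral over ${\bf b}$ replaces $\Omega_\kappa$ by
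\[
zz'\cosh\kappa u=\tfrac12\big(z^\delta z'^{\,2-\delta}+z^{2-\delta}z'^{\,\delta}\big).
\]
By (\ref{modes}), only the first of these two terms produces $\Theta_2$. It gives
\begin{equation}
\int\frac{d\delta}{2\pi i}\,\hs^{\,j_P-1}e^{-\kappa u}\,\frac{\kappa}{2\delta}
\Big[m\beta_{15}\tr(\hat w_1\hat\Theta_2)+\beta_1\tr H_1\,\tr\Theta_2\Big].
\end{equation}
Comparing with (\ref{lhs}), we obtain
\begin{equation}
\beta_{15}=-\frac{2\delta}{\delta-1}\,\beta,\qquad
\beta_1=\frac{m(m-4)}4\,\beta_{15}.
\label{res}
\end{equation}
The coefficients in (\ref{res}) are real for real $\delta$, so the same relations hold for the absorptive parts. The pole at $\delta=1$ is harmless in (\ref{chiV}), where $\Omega_\kappa$ has a double zero. In the forward amplitude it is taken as a principal value, as explained below (\ref{bint}).

\subsection{Antisymmetric structure functions}

Suppose that ${\cal H}$ takes the value $H_1$ of equation (\ref{photon}) at the photon vertex, and a value $X$ at the target vertex. Then the square bracket of (\ref{chiV}) equals $-\epsilon\,\beta_{15}\,c[X]$, with
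\begin{equation}
c[X]=m\Big[2{\cal Q}_L+m\tr(EX)-\frac{m-4}4\tr X\Big].
\end{equation}
By (\ref{target}), $c[H_2]=c_\sigma$ and $c[\Theta_2]=c_{-\sigma}$, where
\begin{equation}
c_+=m\Big[2{\cal Q}_L+m{\cal Q}_S+\frac{m-4}4\Big],\qquad
c_-=m\Big[2{\cal Q}_L+\frac{m-4}2\Big].
\label{cpm}
\end{equation}
The terms proportional to $m-4$ come from the flavor singlet.

For the mode $z^\delta z'^{\,2-\delta}$ we have $X=(H_2+\kappa\Theta_2)/\delta$. Since $c$ is affine and $\delta=1+\kappa$, this gives $\delta\,c[X]=c_\sigma+\kappa c_{-\sigma}$. For the mode $z^{2-\delta}z'^{\,\delta}$ we have $X=H_2$, and the photon vertex is multiplied by $(1-\kappa)/\delta$ because $\Theta_1=-H_1$. Inserting (\ref{res}), we arrive at our main result:
\begin{equation}
\boxed{\begin{aligned}
\sigma g_1+\tfrac12F_3&=\int dz\,dz'\,P_A(z)\,P_\sigma(z')\,{\cal K}_\sigma,\\
{\cal K}_\sigma&={\rm PV}\!\!\int_{{\rm Re}\,\delta=1}\!\frac{d\delta}{2\pi i}\,
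\frac{B(\delta)\,\hs^{\,j_P(\delta)-1}}{\kappa}
\Big[(c_\sigma+\kappa c_{-\sigma})\,e^{-\kappa u}+(1-\kappa)\,c_\sigma\,e^{\kappa u}\Big].
\end{aligned}}
\label{main}
\end{equation}
The functions $B$ and $j_P$ are those of equation (\ref{F1}). No expansion in $\lambda$ has been made.

It is useful to have the moments as well. The two terms of (\ref{main}) have equal residues at $\kappa=0$. We may therefore drop the principal value and pass the first contour to the right of the pole and the second to the left. We then change variables to $j=j_P-1$. For $u>0$ the first term is the contribution of $V$ to the OPE, and it scales as $q^{-\gamma}$. The second is the contribution of $V'$, and it scales as $q^{-\gamma-2}$.

The $z$ integrals are of the form
\begin{equation}
I_n=\int_0^\infty d\omega\,\omega^nK_1^2(\omega)
=2^{n-2}\frac{\Gamma(\mu+1)\Gamma(\mu-1)\Gamma(\mu)^2}{\Gamma(2\mu)},\qquad\mu=\frac{n+1}2 .
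\end{equation}
The exchange of $V$ involves $I_{m-1}$ and that of ${\cal P}$ involves $I_{m+1}$. The remaining factors, including the average of $(qz')^{-\gamma}$ over the target, are common to both. For the terms proportional to $q^{-\gamma}$ we get
\begin{equation}
R_\sigma(j)\equiv
\frac{\int_0^1dx\,x^{j-1}\,(\sigma g_1+\frac12F_3)}{\int_0^1dx\,x^{j}\,\frac12\sum_\epsilon W_{\epsilon\sigma}}
=\frac{4(m+1)}{m(m^2-4)}\Big(c_{-\sigma}+\frac{c_\sigma}\kappa\Big),
\label{R}
\end{equation}
where $m=2j+2+\gamma$ and $\kappa=j+\gamma$.

\subsection{Three checks}

{\bf Scalar correlators.} Equations (\ref{chiV}) and (\ref{res}) apply to any member of the multiplets. For the scalars $\tr Z^{p_i}$, with $p_1=2$, we have $H=\Theta=2E$ and $L=2(p_i-2)E$. Our result becomes
\begin{equation}
\chi_V=-\int\frac{d\delta}{2\pi i}\,\beta\,\hs^{\,j_P-2}\,\frac{2\delta}\kappa
\prod_{i=1,2}(m+2p_i-4)\;\Omega_\kappa .
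\label{scalar}
\end{equation}

This can be compared with the known solution of the position-space Ward identities \cite{DO,NO}. Write the conformal cross ratios as $re^{\pm\xi}$ and the $R$-symmetry ones as $\alpha,\bar\alpha$. The coupling-dependent part of the correlator is a single function of $r$ and $\xi$, multiplied by
\[
\prod_\pm\,(1-re^{\pm\xi}/\alpha)(1-re^{\pm\xi}/\bar\alpha).
\]
For $r\to0$ the adjoint channel is thus $2r\cosh\xi$ times the singlet channel, up to a sign.

A mode $\hs^{\,j-1}\Omega_\kappa$ of the phase shift corresponds in position space to \cite{Cornalba,CGP}
\[
(4/r)^{j-1}\,\Omega_\kappa\prod_{i=1,2}\prod_\pm\Gamma\Big(p_i+\frac{j\pm\kappa-2}2\Big),
\]
up to a constant and a phase. We also have the identity
\[
2\cosh\xi\;\Omega_\delta=\frac{\delta}{\delta-1}\,\Omega_{\delta-1}+\frac{\delta}{\delta+1}\,\Omega_{\delta+1},
\]
whose two terms contribute equally under the $\delta$ integral. Multiplying the Pomeron by $2r\cosh\xi$ therefore produces $(8\delta/\kappa)(4/r)^{j_P-2}\Omega_\kappa$. The ratio of Gamma functions supplies $\prod_i(m+2p_i-4)/2$. The product agrees with (\ref{scalar}) in absolute value, at every coupling and impact parameter. The next two checks also test the sign.

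\medskip
\noindent{\bf First moments.} At $j=1$ we have $m=4$ and $\kappa=1$, and (\ref{R}) gives $R_\pm=20{\cal Q}/3$. This is independent of the helicity, so the $R$-current does not contribute to the first moment of $g_1$. That is what current conservation requires when the symmetry is unbroken \cite{HUX}.

The Wilson coefficients of the $R$-current and of the stress tensor are protected, so the value can be checked in the free theory. There the fermions account for $2/3$ of the current two-point function and for $2/5$ of the stress-tensor one. With $\tr(T^3)^2=1/2$, the parton model gives $\frac12\cdot\frac12\cdot\frac23\,{\cal Q}={\cal Q}/6$ for the numerator of (\ref{R}). It gives $\frac12\cdot\frac18\cdot\frac25=1/40$ for the denominator. The ratio is $20{\cal Q}/3$.

\medskip
\noindent{\bf Weak coupling.} For $\tau=3$ and $\lambda\to0$, equation (\ref{R}) reads
\begin{equation}
R_\sigma=\frac{2j+3}{2j(j+2)}\Big[4(j+1)\tr(Ev)-(j-1)\tr v\Big],\qquad v=\Theta+\frac Hj .
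\label{Rfree}
\end{equation}
In this limit the target consists of a gluon and a gaugino, both of positive helicity. The gaugino has the distribution $2(1-x)$ for $\sigma=+1$ and $2x$ for $\sigma=-1$. The gluon distribution follows from $x\to1-x$.

At one loop ${\cal P}$ counts all partons with equal weight, and the singlet part of $V$ is the combination $\Delta\Sigma+2\Delta G$ of fermion and gluon helicities \cite{KL}. The adjoint part weights each parton by its $R$-charge. We divide the $j$-th moments of the last two by the $(j+1)$-th moment of the first, which is $2/(j+1)$. For $\sigma=+1$ and $\sigma=-1$, the adjoint gives $1/j$ and $1$ times the gaugino charge, and the singlet gives $2+1/j$ and $1+2/j$. By (\ref{target}) these are exactly $\tr(Ev)$ and $-\tr v$.

The transverse photon sees only the fermionic part of each eigenoperator. Consider the free conformal bilinears of spin $n$ for one scalar, fermion or gluon degree of freedom, normalized to measure the moment $x^{n-1}$. Their squared norms are in the ratio
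\[
1\ :\ \frac{n+1}n\ :\ \frac{(n+1)(n+2)}{n(n-1)} .
\]
The fermionic fractions of the adjoint $V$, the singlet $V$ and ${\cal P}$ are then
\[
f_{15}=\frac{j+1}{2j+1},\qquad f_1=\frac{j-1}{2j+1},\qquad f_P=\frac{2j(j+2)}{(2j+1)(2j+3)} .
\]
The parton model gives $R_\sigma=[4f_{15}\tr(Ev)-f_1\tr v]/f_P$, which is (\ref{Rfree}). This confirms the singlet term and the factor $1/\kappa$ for all odd $j$.

\section{DIS at exponentially small $x$}

\subsection{The leading singularity}

The absorptive kernel ${\cal K}_P$ is non-negative and even in $u$. Inverting (\ref{F1}), we have
\begin{equation}
B(\delta)\,\hs^{\,j_P(\delta)}=\int du\,\cosh(\delta u)\,{\cal K}_P .
\end{equation}
Hence $B(1)>0$ and $j_P$ increases on $0\leq\delta\leq1$. Moreover, on a vertical line the modulus of the left side is largest at real $\delta$.

We now move the contour of (\ref{main}) slightly to the left. The integrand has the residue $2B(1)\,c_\sigma\,\hs^{\,j_P(1)-1}$ at $\delta=1$, and the principal value contributes half of it. The remaining integral is smaller by a power of $\hs$. Thus ${\cal K}_\sigma\to B(1)\,c_\sigma\,\hs^{\,j_A}$, with
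\begin{equation}
j_A=j_P(1)-1 ,
\label{jA}
\end{equation}
and with $c_\sigma$ evaluated at $m=j_A+2$. Integrating over $z$ and $z'$, we obtain
\begin{equation}
\sigma g_1+\tfrac12F_3\;\simeq\;B(1)\,I_{j_A+1}\,c_\sigma\,\langle z'^{\,j_A}\rangle_\sigma\,
\Big(\frac qx\Big)^{j_A},\qquad x\to0 .
\label{asym}
\end{equation}
Here $\langle\cdots\rangle_\sigma$ is the average with weight $P_\sigma$, and $I_{j_A+1}$ converges for $j_A>0$. The behavior is a pure power. The pole sits at $\Delta=2$, where the trajectory of $V$ crosses its shadow.

\subsection{The intercept at strong and weak coupling}

Equation (\ref{jA}) reduces the intercept to one point on the twist-two trajectory. That trajectory can be computed at any coupling with the quantum spectral curve \cite{GLS}. Here we use its known expansions.

At strong coupling $\delta^2=4+\sum_{n\geq1}A_n(j_P-2)^n$, with \cite{Basso,GLSV}
\begin{align*}
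A_1&=2\sqrt\lambda-1+\frac{15}{4\sqrt\lambda}+\frac{15}{4\lambda}+\frac{135}{64\lambda^{3/2}}+\cdots,\\
A_2&=\frac32+\frac{3-24\zeta_3}{8\sqrt\lambda}-\frac{27+72\zeta_3}{16\lambda}+\cdots,\qquad
A_3=-\frac3{8\sqrt\lambda}+\cdots .
\end{align*}
The higher $A_n$ do not enter at the order we need. Setting $D=\delta^2-4$, the inverse series is
\[
j_P-2=\frac D{A_1}-\frac{A_2}{A_1^3}D^2+\frac{2A_2^2-A_1A_3}{A_1^5}D^3+\cdots ,
\]
which gives
\begin{align}
j_P=2&+\frac D2\Big(\frac1{\sqrt\lambda}+\frac1{2\lambda}-\frac{13}{8\lambda^{3/2}}-\frac{29}{8\lambda^2}-\frac{97}{128\lambda^{5/2}}\Big)\nonumber\\
&-\frac{D^2}8\Big(\frac3{2\lambda^{3/2}}+\frac{21-24\zeta_3}{8\lambda^2}-\frac{117+144\zeta_3}{16\lambda^{5/2}}\Big)
+\frac{21D^3}{128\lambda^{5/2}}+O(\lambda^{-3}).
\end{align}
At $D=-4$ this reproduces the Pomeron intercept of \cite{GLSV}. At $D=-3$ it yields
\begin{equation}
j_A=1-\frac3{2\sqrt\lambda}-\frac3{4\lambda}+\frac3{4\lambda^{3/2}}
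+\frac{159+216\zeta_3}{64\lambda^2}+\frac{1263+2592\zeta_3}{256\lambda^{5/2}}+O(\lambda^{-3}).
\label{strong}
\end{equation}

At weak coupling it is convenient to write the condition $\delta=1$ as $j+\gamma=0$. Let $g^2=\lambda/16\pi^2$. Near $j=0$ the one-loop anomalous dimension is
\[
\gamma=8g^2\,[\psi(j)-\psi(1)]=-\frac{8g^2}j+8\zeta_2\,g^2j+O(g^2j^2).
\]
The two-loop term is regular at $j=0$, and the three-loop term has only a double pole \cite{KLOV}. By the BFKL equation, the $n$-loop term has a pole of order at most $n$ \cite{KL}. For $j=O(g)$ all these corrections are $O(g^4)$. Hence $j^2(1+8\zeta_2g^2)=8g^2+O(g^5)$, that is,
\begin{equation}
j_A=\sqrt{\frac{\lambda}{2\pi^2}}\,\Big(1-\frac\lambda{24}\Big)+O(\lambda^2).
\label{weak}
\end{equation}
The square root of the coupling is familiar from the resummation of double logarithms in QCD \cite{KiL,BER}. Its connection with a trajectory meeting its shadow is discussed in \cite{detectors,MMS}.

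\subsection{Closed form in the diffusion regime}

We now take $\lambda\to\infty$ with $\rho\zeta$ fixed, where $\zeta=\log(\hs/\sqrt\lambda)$. In this limit \cite{BPST}
\begin{equation}
j_P=2-\rho+\frac{\rho\,\delta^2}4,\qquad B\,\hs^{\,j_P}=B_0\,e^{j_P\zeta},
\end{equation}
with $B_0$ constant. The Pomeron kernel is then
\begin{equation}
{\cal K}_P=B_0\,e^{(2-\rho)\zeta}\,{\cal G},\qquad
{\cal G}=\frac{e^{-u^2/\rho\zeta}}{\sqrt{\pi\rho\zeta}} .
\end{equation}
Since $m=\delta+2$ at this order, the $c_\sigma$ are polynomials in $\delta$. So are
\[
a_\sigma=\frac{c_\sigma(\delta)-c_\sigma(1)}{\delta-1}+c_{-\sigma}(\delta),\qquad
\tilde a_\sigma=\frac{c_\sigma(\delta)-c_\sigma(1)}{\delta-1}-c_\sigma(\delta).
\]
We split (\ref{main}) into its pole and polynomial parts, and use
\[
{\rm PV}\!\int\frac{d\kappa}{2\pi i}\,\frac{e^{t\kappa^2+y\kappa}}\kappa=\frac12\erf\frac y{2\sqrt t}
\]
with $t=\rho\zeta/4$ and $y=2t\mp u$. The result is
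\begin{align}
{\cal K}_\sigma&=\frac{B_0}{\sqrt\lambda}\Big\{\frac{c_\sigma(1)}2\,e^{(1-3\rho/4)\zeta}\,{\cal E}
+e^{(1-\rho)\zeta}\big[e^ua_\sigma(-\partial_u)+e^{-u}\tilde a_\sigma(\partial_u)\big]{\cal G}\Big\},\\
{\cal E}&=\erf\frac{\rho\zeta/2+u}{\sqrt{\rho\zeta}}+\erf\frac{\rho\zeta/2-u}{\sqrt{\rho\zeta}} .\nonumber
\end{align}

To compare with (\ref{old}) we adopt the approximation of \cite{BDST,KMS}, in which the densities are concentrated at $z=1/q$ and $z'=1/q'$. Then $g_1=\frac12({\cal K}_+-{\cal K}_-)$ and $F_1={\cal K}_P$, up to a common constant that we absorb in $B_0$. For the highest-weight dilatino of any twist, (\ref{cpm}) gives $c_+-c_-=m$. It follows that $a_+-a_-=\tilde a_+-\tilde a_-=-(\delta+1)$, and
\begin{equation}
g_1=\frac{B_0}{\sqrt\lambda}\Big\{\frac34\,e^{(1-3\rho/4)\zeta}\,{\cal E}
-e^{(1-\rho)\zeta}\Big(\cosh u+\frac{2u}{\rho\zeta}\sinh u\Big){\cal G}\Big\}.
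\label{new}
\end{equation}
For $\rho\zeta\gg1$ at fixed $u$ we have ${\cal E}\to2$, and the first term reproduces the power law (\ref{asym}). The ratio $g_1/F_1$ does not depend on $B_0$.

\section{Discussion of the results and conclusions}

\subsection{Comparison with the Gaussian kernel}

Equation (\ref{old}) follows from Reggeizing the five-dimensional Maxwell operator \cite{HUX,KMS}. It corresponds to a trajectory $\Delta_{\rm old}(j)$, which should be compared with the strong-coupling limit of (\ref{VW}):
\begin{equation}
\Delta_{\rm old}=2+\sqrt{1+2\sqrt\lambda\,(j-1)},\qquad
\Delta_V=1+\sqrt{4+2\sqrt\lambda\,(j-1)} .
\label{compare}
\end{equation}
Both curves pass through the $R$-current, and they have the same flat-space limit. However, their slopes at $j=1$ are $\sqrt\lambda$ and $\sqrt\lambda/2$.

The spectrum decides between them. At $j=3$ the operators $V$ and $V'$ lie in the Konishi multiplet, whose primary has dimension $2\lambda^{1/4}-2+\cdots$. Their dimensions are $2\lambda^{1/4}+1$ and $2\lambda^{1/4}+3$ at this order. The first curve in (\ref{compare}) gives $2\lambda^{1/4}+2$, halfway between the two. It thus replaces a pair of mutually shadow trajectories by a single symmetric one. The difference is of order one in $\Delta$, which is precisely the accuracy needed for the $1/\sqrt\lambda$ term of the intercept. For the fitted value $\rho\simeq0.77$ \cite{BDST}, the leading-order exponent changes from $0.81$ to $0.42$.

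There are three further differences from the earlier results.

\begin{itemize}
\item Current conservation constrains only the first moment of $g_1$, so the function itself need not vanish when the $R$-symmetry is unbroken. It changes sign instead. At $u=0$, for example, (\ref{new}) is negative for small $\rho\zeta$ and positive for large $\rho\zeta$. In terms of $t=\rho\zeta/4$, its first moment is proportional to
\[
\int_0^\infty dt\,\Big[\frac32\,e^{-3t}\erf\sqrt t-\frac{e^{-4t}}{\sqrt{4\pi t}}\Big]=\frac14-\frac14=0 .
\]

\item The flavor singlet was discarded in \cite{HUX} because the spin-one axial current has a large anomalous dimension. The singlet part of $V$ indeed decouples at $j=1$, through the factor $m-4$. At $j=j_A$, however, it is of the same order as the adjoint part.

\item The relation $F_3=2g_1$ of \cite{KMS} is not a property of this exchange. For the highest-weight dilatino with $\tau=3$ and $P_+=P_-$, equation (\ref{asym}) gives $F_3/2g_1\to j_A-1$.
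\end{itemize}

\subsection{Range of validity}

The dimensions (\ref{VW}) and the photon vertex are short-distance data. They control the $q^2$ evolution of the moments of $g_1$ in any infrared deformation that preserves the OPE. The correction in (\ref{compare}) therefore applies to confining models as well.

The pole (\ref{jA}), on the other hand, is a result for the conformal kernel. In the diffusion regime it is built up at distances $\xi\simeq\rho\zeta/2$ in $H_3$. A confining wall cuts off this region, and it may move or remove the pole. Our derivation does not determine the reflection from such a wall.

Within the conformal model, equation (\ref{main}) gives $g_1$ and $F_3$ at every coupling in terms of the two functions that determine $F_1$. Numerical results for the Pomeron residue at finite coupling have recently become available \cite{finite}, so evaluating it between the limits (\ref{strong}) and (\ref{weak}) is a natural next step. Whether the corrected kernel describes the proton data as well as (\ref{old}) does is a separate question, which requires a new fit.

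\end{document}
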